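\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[aligntableaux=center]{ytableau}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=2pt}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\GL}{GL}
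\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\SYT}{SYT}

\title[Richardson varieties in arbitrary Springer fibers]{Richardson varieties among the components of an arbitrary Springer fiber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Karp and Precup determined which components of a type $A$ Springer fiber are Richardson varieties, assuming that the nilpotent matrix is in Jordan form with weakly decreasing blocks. We solve the problem for every nilpotent matrix. The answer is stated in terms of a nested family of intervals attached to a Richardson tableau. It rests on a basis-free characterization: a tableau is Richardson if and only if its component is stable under some maximal torus. As an application, we count the cells of full dimension in every totally nonnegative Springer fiber of type $A$, and we show that there may be none. We also prove, in all Lie types and for every totally nonnegative unipotent element, that the components which are Richardson varieties are smooth. Finally, we give product formulas for the equivariant cohomology and $K$-theory classes of the torus-stable components in type $A$.
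\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec_intro}

\noindent Our aim is to find all the ways in which a Richardson variety can occur as a component of a Springer fiber in the flag variety $\Fl_n(\C)$. Let $N$ be a nilpotent $n\times n$ matrix of Jordan type $\lambda=(\lambda_1,\dots,\lambda_\ell)$. Its Springer fiber is
\[
\cB_N:=\{F_\bullet\in\Fl_n(\C)\mid N(F_k)\subseteq F_{k-1}\text{ for }1\le k\le n\}.
\]
By work of Spaltenstein \cite{Spa76}, it has one irreducible component $\cB_{N,\sigma}$ for each standard tableau $\sigma$ of shape $\lambda$, and all components have dimension $n(\lambda):=\sum_t(t-1)\lambda_t$. A Richardson variety $R_{v,w}$ is the intersection of a Schubert variety and an opposite Schubert variety.

The two families are linked by total positivity. Lusztig \cite{Lus21} showed that if $1+N$ is totally nonnegative, then the totally nonnegative part $\cB_N^{\ge0}$ of $\cB_N$ is a union of positive Richardson cells. Its cells of dimension $n(\lambda)$ correspond to the components of $\cB_N$ which are Richardson varieties. Karp and Precup \cite[Theorem 1.5]{KP} classified these components for the Jordan matrix $N_\lambda$ with weakly decreasing blocks: they are labeled by the \emph{Richardson tableaux}. Since then, Spink and Tewari \cite{ST25} have computed the Schubert expansions of these components, and Guo \cite{Guo} and Eu, Fu, Kao, and Lee \cite{EFKL} have developed the relation between Richardson tableaux and Motzkin paths.

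Being a Richardson variety is not invariant under a change of basis, so the classification in \cite{KP} covers one matrix in each conjugacy class. It already fails when the Jordan blocks are reordered \cite[Example 8.8]{KP}. We therefore ask:
\begin{equation}\label{question}
\parbox{4.8in}{\centering\emph{For which pairs $(N,\sigma)$, with $N$ an arbitrary nilpotent matrix, is $\cB_{N,\sigma}$ a Richardson variety?}}
\end{equation}

Write $r(m)$ for the row of $\sigma$ containing $m$. Following \cite[Definition 1.3]{KP}, we call $\sigma$ \emph{Richardson} if for each $m$ with $r(m)>1$, the largest entry less than $m$ in rows $\ge r(m)-1$ lies in row $r(m)-1$. Our answer to \eqref{question} uses the following structure on such a tableau.

\begin{defn}\label{def_window}
Let $m$ be an entry of a Richardson tableau $\sigma$.
\begin{itemize}[leftmargin=*,itemsep=2pt]
\item If $r(m)=1$, set $a_m:=m$. Otherwise set $a_m:=a_j$, where $j$ is the largest entry less than $m$ in row $r(m)-1$.
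\item Let $b_m$ be the largest entry $b$ in rows $\ge r(m)$ such that row $r(m)$ has no entry in $(m,b]$.
\end{itemize}
The interval $I_m:=[a_m,b_m]$ is the \emph{window} of $m$. We call $m$ \emph{terminal} if $b_m=m$. Otherwise its \emph{parent} $p(m)$ is the largest entry at most $b_m$ in row $r(m)+1$.
\end{defn}

\begin{thm}[Theorem \ref{main} below]\label{intro_main}
Let $N$ be any nilpotent matrix of Jordan type $\lambda\vdash n$, and let $\sigma$ be a standard tableau of shape $\lambda$. Then $\cB_{N,\sigma}$ is a Richardson variety if and only if $\sigma$ is a Richardson tableau and some $\pi\in S_n$ satisfies the following support and convexity conditions.
\begin{itemize}[leftmargin=3em,itemsep=2pt]
\item[\textup{(S)}] If $N_{\pi(j),\pi(m)}\ne0$, then $b_j<a_m$.
\item[\textup{(C)}] If $m$ is not terminal and $I_j\subsetneq I_m$, then $\pi(j)$ does not lie between $\pi(m)$ and $\pi(p(m))$.
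\end{itemize}
\end{thm}

The pair $(v,w)$ with $\cB_{N,\sigma}=R_{v,w}$ is obtained from $(\sigma,\pi)$ by an explicit sorting procedure. When $N=N_\lambda$, both conditions hold for the permutation which numbers the entries of $\sigma$ row by row. This recovers the classification of Karp and Precup.

\begin{eg}\label{eg_intro}
Let
\[
\sigma=\begin{ytableau}1&3\\2\\4\end{ytableau}\,,\qquad\text{so that}\qquad \cB_{N,\sigma}=\{F_\bullet\mid \im N\subseteq F_2\subseteq\ker N\}.
\]
The windows are $I_1=[1,2]$, $I_3=[3,4]$, and $I_2=I_4=[1,4]$. The parents are $p(1)=p(3)=2$ and $p(2)=4$. Condition (S) says that $N$ is a multiple of the matrix unit $E_{\pi(1),\pi(3)}$, and (C) says that $\pi(2)$ and $\pi(4)$ are consecutive. Hence $\cB_{N,\sigma}$ is a Richardson variety exactly when $N$ is a multiple of $E_{i,j}$ with $\{i,j\}$ equal to $\{1,2\}$, $\{1,4\}$, or $\{3,4\}$.
\end{eg}

Part of Theorem \ref{intro_main} is that no choice of basis produces any new tableaux. This follows from an intrinsic description of the Richardson condition.

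\begin{thm}[Section \ref{sec_main} below]\label{intro_intrinsic}
For a component $X=\cB_{N,\sigma}$, the following are equivalent.
\begin{enumerate}
\item The tableau $\sigma$ is Richardson.
\item Some maximal torus of $\GL_n(\C)$ preserves $X$.
\item Some $\GL_n(\C)$-translate of $X$ is a Richardson variety.
\item There are subspaces $A_k,D_k\subseteq\C^n$ with $X=\{F_\bullet\mid A_k\subseteq F_k\subseteq D_k\text{ for all }k\}$.
\end{enumerate}
\end{thm}

Karp and Precup leave open the enumeration of the top-dimensional cells of $\cB_N^{\ge0}$ for $N\ne N_\lambda$ (see the discussion after \cite[Corollary 1.8]{KP}). In Theorem \ref{tnn_count} we count the cells of dimension $n(\lambda)$ whenever $1+N$ is totally nonnegative. For Jordan matrices the result reads as follows.

\begin{thm}[Theorem \ref{tnn_count} below]\label{intro_count}
Let $N$ be a nilpotent Jordan matrix with blocks in any order. Name the blocks $C_1,\dots,C_\ell$ so that $C_t$ has size $\lambda_t$, breaking ties from left to right. For $t<\ell$, let $s(t)$ be the largest $s\le\ell$ such that none of $C_1,\dots,C_t$ lies between two of $C_{t+1},\dots,C_s$. Then $\cB_N^{\ge0}$ has dimension $n(\lambda)$, and its number of top-dimensional cells is
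\begin{equation}\label{eq_jordan}
\sum_{z_1,\dots,z_{\ell-1}\ge0}\ \prod_{t=1}^{\ell-1}\binom{\lambda_t}{z_t}\binom{g_t}{\lambda_t-\lambda_{t+1}-z_t},
\end{equation}
where $z_\ell:=\lambda_\ell$ and
\begin{equation}\label{eq_g}
g_t:=\sum_{i=t+2}^{s(t)}\big(\lambda_i-\lambda_{s(t)}+z_{s(t)}\big).
\end{equation}
\end{thm}

For $N=N_\lambda$ we have $s(t)=\ell$, and Vandermonde's identity turns \eqref{eq_jordan} into the product formula of \cite[Theorem 1.7]{KP}. Beyond Jordan matrices the count can vanish, so the dimension of $\cB_N^{\ge0}$ can be less than that of $\cB_N$; see Example \ref{eg_none}.

The components of $\cB_{N_\lambda}$ which are Richardson varieties are smooth \cite[Theorem 1.10]{KP}. The proofs in \cite{KP,ST25} use the combinatorics of permutations. We give a uniform argument which applies in the full generality of Lusztig's theory.

\begin{thm}[Theorem \ref{smooth} below]\label{intro_smooth}
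Let $u$ be a totally nonnegative unipotent element of a connected complex reductive group. Every component of the Springer fiber of $u$ which is a Richardson variety is smooth.
\end{thm}

Lastly, the windows determine the fixed points, tangent weights, and equivariant classes of the components in Theorem \ref{intro_main}. This solves \cite[Problem 11.3]{KP}; see Theorem \ref{classes}.

\subsection*{Outline}
Section \ref{sec_background} fixes notation. Sections \ref{sec_windows} and \ref{sec_enum} are combinatorial: they develop the properties of windows and carry out the enumeration. Section \ref{sec_geometry} proves Theorems \ref{intro_main} and \ref{intro_intrinsic}. Sections \ref{sec_tnn}, \ref{sec_smooth}, and \ref{sec_classes} treat total positivity, smoothness, and equivariant classes. Section \ref{sec_compare} relates our constructions to earlier ones and records two problems which we do not solve.

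\section{Notation and background}\label{sec_background}

\noindent Here we collect the standard facts that we use. We write $[n]:=\{1,\dots,n\}$ and let $\SYT(\lambda)$ be the set of standard tableaux of shape $\lambda$. For $\sigma\in\SYT(\lambda)$ we have $n(\lambda)=\sum_m(r(m)-1)$.

\subsection{Schubert and Richardson varieties}
Let $G$ be a connected complex reductive group with opposite Borel subgroups $B,B_-$, maximal torus $T=B\cap B_-$, and Weyl group $W$. Let $\fg,\fb,\fu,\fu^-$ be the Lie algebras of $G$, of $B$, and of the unipotent radicals of $B$ and $B_-$. For $v\le w$ in Bruhat order, put
\[
X_w:=\overline{B\dot wB/B},\qquad X^v:=\overline{B_-\dot vB/B},\qquad R_{v,w}:=X^v\cap X_w.
\]
The variety $R_{v,w}$ is irreducible and $T$-stable, and its fixed points are the $\dot xB$ with $x\in[v,w]$. The $T$-orbit closure of any point of $B\dot xB/B$ or $B_-\dot xB/B$ contains $\dot xB$. Hence for a closed $T$-stable set $X$,
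\begin{equation}\label{envelope}
X^T\subseteq\{\dot xB\mid v\le x\le w\}\quad\Longrightarrow\quad X\subseteq R_{v,w}.
\end{equation}

For $G=\GL_n(\C)$ we take $B$ upper triangular and $T$ diagonal. Let $e_1,\dots,e_n$ be the standard basis, let $H_m$ be the span of the $e_j$ with $j\ne m$, and let $\dot xe_j=e_{x(j)}$ for $x\in S_n$. Then $\dim R_{v,w}=\inv(w)-\inv(v)$, where $\inv$ counts inversions. The \emph{tableau criterion} \cite[Theorem 2.6.3]{BB} says that $v\le w$ if and only if, for every $k$, the sorted list of $v(1),\dots,v(k)$ is entrywise at most that of $w(1),\dots,w(k)$. It suffices to check this at the descents $k$ of $v$, or at the ascents $k$ of $w$.

\subsection{Springer fibers}\label{sec_springer}
For nilpotent $N\in\fg$, let $\cB_N:=\{gB\mid\Ad(g^{-1})N\in\fu\}$. By theorems of Spaltenstein and Steinberg (see \cite[Section 3.3]{CG}), $\cB_N$ is equidimensional and the centralizer $\fg^N$ satisfies
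\begin{equation}\label{steinberg}
\dim\fg^N=\dim T+2\dim\cB_N.
\end{equation}
For a nonempty set $X\subseteq G/B$, define
\[
\fn(X):=\bigcap_{gB\in X}\Ad(g)\fu=\{N\mid X\subseteq\cB_N\}.
\]
This is a Lie subalgebra consisting of nilpotent elements. If $X$ is $T$-stable then so is $\fn(X)$, which is then a sum of root spaces.

In type $A$, we define $\cB_{N,\sigma}$ as the closure of the set of $F_\bullet\in\cB_N$ such that, for all $k$, the Jordan type of $N|_{F_k}$ is the shape formed by the entries $1,\dots,k$ of $\sigma$. Note that $g\cB_{N,\sigma}=\cB_{gNg^{-1},\sigma}$. Karp and Precup use the quotients $\C^n/F_k$ instead. The two labelings differ by evacuation \cite{vL}, which preserves the set of Richardson tableaux \cite[Theorem 1.5(iv)]{KP}.

\subsection{Total positivity}\label{sec_tp}
Fix Chevalley generators $\mathsf e_j,\mathsf f_j$ of $\fg$. For a set $J$ of simple roots, let $L_J$ be the standard Levi subgroup, with Lie algebra $\fl_J$. Put $\fu_J:=\fu\cap\fl_J$, $\fu_J^-:=\fu^-\cap\fl_J$, and $U_J:=\exp\fu_J$. Suppose that an element of $\fu_J$ has a nonzero coefficient on each $\mathsf e_j$ with $j\in J$. Then it is regular in $\fl_J$, it lies in a unique Borel subalgebra of $\fl_J$, and it is $U_J$-conjugate to the sum of its simple root components \cite{Kos}.

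Let $J$ and $J'$ be disjoint. We say that $N$ has \emph{type $(J,J')$} if $N\in\fu_J+\fu_{J'}^-$ and its coefficients on $\mathsf e_j$ $(j\in J)$ and $\mathsf f_j$ $(j\in J')$ are all nonzero. The algebras $\fu_J$ and $\fu^-_{J'}$ commute, so $N$ is nilpotent. The basic example is
\[
N_{J,J'}:=\sum_{j\in J}\mathsf e_j+\sum_{j\in J'}\mathsf f_j.
\]

Lusztig \cite[Section 6]{Lus94} showed that every totally nonnegative unipotent $u\in G$ is a product of elements $\exp(c\,\mathsf e_j)$ and $\exp(c\,\mathsf f_j)$ with $c>0$, in which no index $j$ occurs in both kinds of factor. Hence $N=\log u$ has type $(J,J')$ for some disjoint $J,J'$, and $\cB_N$ is the Springer fiber of $u$. In $\GL_n(\C)$ the matrix $u-1$ has the same type and the same Springer fiber.

The totally nonnegative flag variety is a disjoint union of cells $R_{v,w}^{>0}$. The cell $R^{>0}_{v,w}$ is Zariski dense in $R_{v,w}$ and has real dimension $\dim_\C R_{v,w}$. For $u$ and $N$ as above, $\cB_N^{\ge0}$ is a union of these cells \cite[Corollary 1.16]{Lus21}. So, as in \cite[Proposition 8.4]{KP}, the cells of $\cB_N^{\ge0}$ of dimension $\dim_\C\cB_N$ are in bijection with the components of $\cB_N$ which are Richardson varieties.

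\section{Windows of Richardson tableaux}\label{sec_windows}

\noindent Throughout this section $\sigma$ is a Richardson tableau. We establish the properties of its windows by induction on the number of rows.

\subsection{Deleting the first row}
Definition \ref{def_window} makes sense for tableaux filled with any finite totally ordered set. Let $\sigma'$ be obtained from $\sigma$ by deleting the first row, without renumbering, and mark its data with primes. By \cite[Theorem 1.5(iii)]{KP}, a standard tableau $\sigma$ is Richardson if and only if $\sigma'$ is Richardson and each entry of the second row is the successor of an entry of the first row.

We restate this as follows. Let $j_1<\dots<j_c$ be the first row of $\sigma$. The windows $K_i:=I_{j_i}$ partition $[n]$ into consecutive intervals, which we call the \emph{runs} of $\sigma$. We call $K_i^\circ:=K_i\setminus\{j_i\}$ a \emph{piece}. The nonempty pieces subdivide the runs of $\sigma'$. Conversely, every Richardson tableau arises uniquely from a Richardson tableau $\sigma'$ by the following steps: cut the runs of $\sigma'$ into nonempty pieces, insert some empty pieces into the resulting list, and put a new first-row entry in front of each piece.

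A \emph{placement} of $\sigma$ is a permutation $x$ of its entries with $x^{-1}(m)\in I_m$ for all $m$. We view $x$ as a word, in which $m$ is placed in position $x^{-1}(m)$. The identity is a placement. The next three rules follow from Definition \ref{def_window}. The first also shows, inductively, that every window is a union of runs.
\begin{itemize}[leftmargin=3em,itemsep=2pt]
\item[(R1)] Let $m$ be an entry of $\sigma'$. Then $a_m=a'_m-1$ and $b_m=b'_m$. Thus $I_m=K_i\cup\dots\cup K_{h}$, where $K_i^\circ$ and $K_h^\circ$ are the first and last nonempty pieces in $I'_m$. The entry $m$ is terminal in $\sigma$ if and only if it is terminal in $\sigma'$, and otherwise it has the same parent in both.
\item[(R2)] The entry $j_i$ is terminal if and only if $K_i^\circ$ is empty. Otherwise $p(j_i)$ is the first entry of the run of $\sigma'$ containing $K_i^\circ$.
\item[(R3)] The placements of $\sigma$ are obtained from the placements $x'$ of $\sigma'$ by filling each run $K_i$ with $j_i$ and the entries $x'(K_i^\circ)$, in any order.
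\end{itemize}
By (R1), two entries of $\sigma'$ have equal, nested, or disjoint windows in $\sigma$ exactly as they do in $\sigma'$. Disjoint windows keep their order.

The parent map makes the entries into a forest, and each tree contains exactly one terminal entry. The \emph{depth} of an entry is the row of the terminal entry of its tree.

\begin{lem}\label{windows}
The windows of $\sigma$ have the following properties.
\begin{enumerate}
\item If $j<m$ lie in the same row, then $b_j<a_m$. If $r(j)<r(m)$, then $I_j\subseteq I_m$ or $I_j\cap I_m=\emptyset$. In particular, $I_j\subsetneq I_m$ implies $r(j)<r(m)$.
\item Every entry $m$ below the first row has a child. An only child has window $I_m$. If there are several children, their windows are properly contained in $I_m$.
\item Let $m_t$ be the first \textup{(}respectively, last\textup{)} entry of row $t$, and let $t<t'$. If one of $m_t,\dots,m_{t'-1}$ is terminal, then $I_{m_t}$ lies entirely to the left \textup{(}respectively, right\textup{)} of $I_{m_{t'}}$. Otherwise $I_{m_t}\subseteq I_{m_{t'}}$.
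\item The multiset of windows determines $\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
For entries of $\sigma'$, parts (i) and (ii) follow by induction from (R1). The rest of (i) holds because the runs partition $[n]$ and each window is a union of runs. The rest of (ii) holds because the children of a second-row entry $m$ correspond to the nonempty pieces in $I'_m$.

For (iii), consider first entries; the other case is symmetric. If $K_1^\circ$ is empty, then $K_1$ lies to the left of every other window, by (R1). Otherwise $p(m_1)=m_2$, by (R2). Apply this to the tableau formed by the rows $\ge i$. We find that either $m_i$ is terminal and $I_{m_i}$ lies to the left of all windows of lower rows, or $m_i$ is not terminal and $I_{m_i}\subseteq I_{m_{i+1}}$. This gives (iii).

For (iv), the minimal windows are the runs, and they determine the first row. Remove one copy of each run, and delete the first-row entries from the remaining windows. This yields the windows of $\sigma'$, and we conclude by induction.
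\end{proof}

\subsection{Placements}
Let $\pi$ be an injective map from the entries of $\sigma$ to the integers. We define placements $x_-$ and $x_+$ recursively by (R3). For $x_-$ we start from $x'_-$ and fill each run in increasing order of $\pi$. For $x_+$ we start from $x'_+$ and use decreasing order.

\begin{eg}
Let
\[
\sigma=\begin{ytableau}1&4&6&7\\2&5\\3&8\end{ytableau}\,,
\]
and let $\pi=15726348$ number the entries row by row. The runs are $123|45|6|78$, and the other windows are $I_2=I_3=[1,3]$ and $I_5=I_8=[4,8]$. The trees are $\{1,2,3\}$, $\{4,5,7,8\}$, and $\{6\}$. The word $\pi x_+$ is built up from the last row as
\[
7|8\ \rightsquigarrow\ 75|86\ \rightsquigarrow\ 751|82|3|64.
\]
Similarly $\pi x_-=15726348$. These are the two permutations in \cite[Example 1.1]{KP}.
\end{eg}

\begin{lem}\label{placements}
Let $x$ be a placement of $\sigma$, and let $m$ be an entry.
\begin{enumerate}
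\item The entries of a run lie in a single tree. For every $k$, the entries $x(k)$ and $k$ lie in the same tree.
\item Some placement puts $m$ in position $a_m$, and some placement puts it in position $b_m$. If $m$ is not terminal, some placement puts $m$ in position $a_m$ and $p(m)$ in position $b_m$.
\item Let $d_t(x,k)$ be the number of entries from rows $>t$ among the first $k$ letters of $x$. Then $d_t(x,k)\ge d_t(\id,k)$.
\item For $\pi\in S_n$, we have $\pi x_-\le\pi x\le\pi x_+$ in Bruhat order.
\end{enumerate}
\end{lem}

\begin{proof}
Let $x'$ be the placement of $\sigma'$ obtained by deleting the first-row entries from the word $x$. We use induction in each part.

(i) If $K_i^\circ$ is empty, then $K_i=\{j_i\}$ and $x(j_i)=j_i$. Otherwise $K_i^\circ$ and $x'(K_i^\circ)$ lie in the tree of $p(j_i)$, by induction and (R2). Hence so do $K_i$ and $x(K_i)$.

(ii) If $m$ is an entry of $\sigma'$, take a suitable placement of $\sigma'$. In (R3), move the relevant entries to the outer ends of their runs. If $m=j_i$, we can put it anywhere in $K_i$. If moreover $K_i^\circ\ne\emptyset$, we first permute the run of $\sigma'$ containing $K_i^\circ$ so that $p(m)$ is placed in $K_i^\circ$. We then put $m$ first and $p(m)$ last in $K_i$.

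(iii) If $k\in K_i$, then at most $i$ of the first $k$ letters of $x$ come from the first row, with equality for $\id$. This is the case $t=1$. For $t>1$ we have
\[
d_t(x,k)=d'_{t-1}(x',d_1(x,k))\ge d'_{t-1}(\id,d_1(x,k))\ge d'_{t-1}(\id,d_1(\id,k))=d_t(\id,k).
\]

(iv) The descents of $\pi x_-$ occur at ends of runs. For $k=\max K_i$, the first $k$ letters of $x$ are $j_1,\dots,j_i$ together with the first $k-i$ letters of $x'$, and likewise for $x_-$. Adjoining the same numbers to two sorted lists preserves their entrywise comparison. So $\pi x_-\le\pi x$ by induction and the tableau criterion. For $x_+$, use ascents instead.
\end{proof}

\section{Enumeration}\label{sec_enum}

\noindent This section counts the Richardson tableaux which satisfy (S) and (C) for the matrices $N_{J,J'}$. The result is Theorem \ref{count}.

A \emph{fence} is a directed graph $Q$ on $[n]$ with at most one arrow between $j$ and $j+1$ for each $j$, and no other arrows. Put $N_Q:=\sum_{j\to i}E_{i,j}$. These are exactly the matrices $N_{J,J'}$ for $\GL_n(\C)$.

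Let $C_1$ be the leftmost among the longest directed paths in $Q$. Choose $C_2$ in the same way after deleting the vertices of $C_1$, and so on. We obtain a partition of $[n]$ into intervals $C_1,\dots,C_\ell$ whose sizes $\lambda_t:=|C_t|$ weakly decrease. Define $s(t)$ as in Theorem \ref{intro_count}. For $\sigma\in\SYT(\lambda)$, let $\pi_\sigma\in S_n$ send row $t$, read from left to right, onto the path $C_t$, read from its sink to its source.

\begin{defn}
A set $Z$ of boxes of $\lambda$ is \emph{$Q$-admissible} if it contains the last row and the following hold for all $t<t'$.
\begin{itemize}[leftmargin=*,itemsep=2pt]
\item If $Q$ has an arrow from the source of $C_t$ to the source of $C_{t'}$, then $Z$ contains the last box of one of the rows $t,\dots,t'-1$.
\item If $Q$ has an arrow from the sink of $C_{t'}$ to the sink of $C_t$, then $Z$ contains the first box of one of the rows $t,\dots,t'-1$.
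\end{itemize}
We write $z_t$ for the number of boxes of $Z$ in row $t$, and define $g_t$ by \eqref{eq_g}.
\end{defn}

\begin{thm}\label{count}
The number of Richardson tableaux $\sigma$ of shape $\lambda$ such that $\pi_\sigma$ satisfies \textup{(S)} for $N_Q$ and also satisfies \textup{(C)} is
\begin{equation}\label{eq_count}
\sum_{Z\ Q\textup{-admissible}}\ \prod_{t=1}^{\ell-1}\binom{g_t}{\lambda_t-\lambda_{t+1}-z_t}.
\end{equation}
\end{thm}

We first translate each condition into a property of the forest of a Richardson tableau $\sigma$.

\begin{lem}\label{lem_S}
The permutation $\pi_\sigma$ satisfies \textup{(S)} for $N_Q$ if and only if the boxes of the terminal entries of $\sigma$ form a $Q$-admissible set.
\end{lem}

\begin{proof}
The entries of the last row are always terminal. Condition (S) asks that $b_j<a_m$ for each arrow $\pi_\sigma(m)\to\pi_\sigma(j)$. For arrows inside a path $C_t$, this holds by Lemma \ref{windows}(i).

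Consider an arrow joining $C_t$ and $C_{t'}$ with $t<t'$. It is attached to an end of $C_t$ and cannot prolong that path. So it leaves the source of $C_t$ or enters the sink of $C_t$. In the first case, let $m_i$ be the last entry of row $i$. The requirement is $b_j<a_{m_t}$ for a certain entry $j$ of row $t'$. If $j\ne m_{t'}$, then $b_j<a_{m_{t'}}\le a_{m_t}$ by Lemma \ref{windows}(i) and (iii). If $j=m_{t'}$, then by Lemma \ref{windows}(iii) the requirement holds exactly when one of $m_t,\dots,m_{t'-1}$ is terminal. The second case is symmetric, with first entries in place of last entries.
\end{proof}

\begin{lem}\label{lem_C}
The permutation $\pi_\sigma$ satisfies \textup{(C)} if and only if, for all $t<\ell$,
\begin{equation}\label{eq_branch}
\text{every entry of row $t+1$ with at least two children has depth at most $s(t)$.}
\end{equation}
\end{lem}

\begin{proof}
Assume (C), and let $m$ in row $t+1$ have depth $d$ and at least two children. By Lemma \ref{windows}(ii), each row $h\le t$ contains a descendant $j$ of $m$, and $I_j\subsetneq I_m$. Apply (C) to $j$ and to each nonterminal entry among $m,p(m),p(p(m)),\dots$. This shows that $C_h$ does not lie between $C_i$ and $C_{i+1}$ for $t<i<d$. Hence $d\le s(t)$.

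Conversely, assume \eqref{eq_branch}. Let $m$ be a nonterminal entry in row $i$, and suppose $I_j\subsetneq I_m$. Starting from $m$, pass to the only child for as long as there is exactly one. The window stays equal to $I_m$, so we remain in rows $>r(j)$. We therefore stop at an entry with at least two children, in a row $t+1$ with $r(j)\le t<i$. Its depth is at least $i+1$, so $s(t)\ge i+1$. Thus $C_{r(j)}$ does not lie between $C_i$ and $C_{i+1}$, which gives (C).
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
Fix a $Q$-admissible set $Z$. By the two lemmas, we must count the Richardson tableaux which satisfy \eqref{eq_branch} and whose terminal entries occupy $Z$. We build them from the last row upward. Suppose that the tableau formed by the rows $\ge t+1$ has been chosen, and keep its original row numbers.

Row $t$ requires $\lambda_t-z_t$ nonempty pieces, so we must make $\lambda_t-\lambda_{t+1}-z_t$ cuts in the $\lambda_{t+1}$ existing runs. By (R2), the set $Z$ dictates where the empty pieces go. Condition \eqref{eq_branch} says that we may cut only runs of depth at most $s:=s(t)$. Each run lies in one tree and contains exactly one entry of row $t+1$. So the number of available cuts is the number of entries of depth at most $s$ in rows $t+2,\dots,s$. It remains to show that this number is $g_t$.

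We claim that $s(t')\le s$ whenever $t<t'<s$. Otherwise none of $C_1,\dots,C_t$ lies between $C_s$ and $C_{s+1}$, contrary to the maximality of $s$. By \eqref{eq_branch} for these $t'$, each entry of depth $>s$ in rows $t+2,\dots,s$ has exactly one child. Therefore the rows $t+1,\dots,s$ all contain the same number of entries of depth $>s$. In row $s$ this number is $\lambda_s-z_s$. Thus row $i$ contains $\lambda_i-\lambda_s+z_s$ entries of depth at most $s$, and the sum over $t+2\le i\le s$ is $g_t$.
\end{proof}

\section{Torus-stable components and Richardson varieties}\label{sec_geometry}

\noindent We now prove Theorems \ref{intro_main} and \ref{intro_intrinsic}. We first classify the $T$-stable components, and then decide which of them are Richardson varieties. Except in Proposition \ref{torus}, we take $G=\GL_n(\C)$.

\subsection{Windows of a torus-stable variety}
Let $X\subseteq\Fl_n(\C)$ be closed, irreducible, and $T$-stable. Define
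\begin{align*}
\alpha_m&:=\min\{k\mid F_k\not\subseteq H_m\text{ for some }F_\bullet\in X\},\\
\beta_m&:=\min\{k\mid e_m\in F_k\text{ for all }F_\bullet\in X\}.
\end{align*}
If $\dot xB\in X$, then $\alpha_m\le x^{-1}(m)\le\beta_m$.

Near the standard flag, we use as coordinates the entries $\zeta_{m,j}$ $(j<m)$ of the lower unitriangular matrix $\zeta$ which represents a flag. Suppose that $X$ contains the standard flag. Its tangent space there is $T$-stable, so it is spanned by coordinate directions. Let $P(X)$ be the set of pairs $(j,m)$ for which the direction of $\zeta_{m,j}$ occurs.

\begin{lem}\label{geom_windows}
Let $X$ be as above.
\begin{enumerate}
\item If $X\subseteq\cB_N$ and $N_{j,m}\ne0$, then $\beta_j<\alpha_m$.
\item If $X$ contains the standard flag and $(j,m)\in P(X)$, then $\alpha_m\le j$ and $m\le\beta_j$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Since $\fn(X)$ is a sum of root spaces, it contains $E_{j,m}$. On the dense open subset of $X$ where $F_{\alpha_m}\not\subseteq H_m$, we have $e_j\in E_{j,m}(F_{\alpha_m})\subseteq F_{\alpha_m-1}$. Hence $e_j\in F_{\alpha_m-1}$ on all of $X$.

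(ii) If $j<\alpha_m$, then $F_j\subseteq H_m$ on $X$, so $\zeta_{m,j}$ vanishes on $X$. If $m>\beta_j$, then $e_j\in F_{m-1}$ on $X$, so $(\zeta^{-1})_{m,j}$ vanishes on $X$. The linear term of this function is $-\zeta_{m,j}$. In both cases $(j,m)\notin P(X)$.
\end{proof}

For any $\sigma\in\SYT(\lambda)$, let $N_\sigma$ be the nilpotent matrix which sends $e_m$ to $e_j$ if $j$ is the left neighbor of $m$ in $\sigma$, and to $0$ if $m$ is in the first column. It has Jordan type $\lambda$, and $\cB_{N_\sigma,\sigma}$ contains the standard flag. Let $\pr_t$ be the coordinate projection onto the span of the $e_m$ with $m$ in the first $t$ rows of $\sigma$.

\begin{lem}\label{rank}
Let $\sigma,\tau\in\SYT(\lambda)$ and $F_\bullet\in\cB_{N_\sigma,\tau}$. Then $\dim\pr_t(F_k)\le c_{t,k}(\tau)$, where $c_{t,k}(\tau)$ is the number of entries $\le k$ in the first $t$ rows of $\tau$.
\end{lem}

\begin{proof}
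The inequality is a closed condition, so we may assume that the Jordan type $\mu$ of $N_\sigma|_{F_k}$ is the one prescribed by $\tau$. The map $\pr_t$ commutes with $N_\sigma$. As a quotient of $F_k$, the $\C[N_\sigma]$-module $\pr_t(F_k)$ has Jordan type contained in $\mu$. As a submodule of $\pr_t(\C^n)$, it has at most $t$ Jordan blocks. So its dimension is at most $\mu_1+\dots+\mu_t=c_{t,k}(\tau)$.
\end{proof}

\subsection{The component of a Richardson tableau}
For a Richardson tableau $\sigma$, define
\[
Y_\sigma:=\{F_\bullet\in\Fl_n(\C)\mid e_m\in F_{b_m}\text{ and }F_{a_m-1}\subseteq H_m\text{ for all }m\}.
\]
This variety is $T$-stable, and $\dot xB\in Y_\sigma$ if and only if $x$ is a placement.

\begin{prop}\label{model}
Let $\sigma$ be a Richardson tableau of shape $\lambda$.
\begin{enumerate}
\item The variety $Y_\sigma$ is smooth and irreducible of dimension $n(\lambda)$.
\item For $X=Y_\sigma$ we have $[\alpha_m,\beta_m]=I_m$. Moreover, $\fn(Y_\sigma)$ is spanned by the $E_{j,m}$ with $b_j<a_m$.
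\item We have $Y_\sigma=\cB_{N_\sigma,\sigma}$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Put $k_i:=\max K_i$. Since windows are unions of runs, the conditions defining $Y_\sigma$ involve only the subspaces $F_{k_i}$. So $Y_\sigma$ is a locally trivial bundle with fiber $\prod_i\Fl_{|K_i|}(\C)$ over a variety $\bar Y$ of partial flags. The conditions from the first row say that
\[
F_{k_i}=\langle e_{j_1},\dots,e_{j_i}\rangle\oplus V_i,
\]
where $0=V_0\subseteq V_1\subseteq\dots\subseteq V_c$ lie in the span of the other basis vectors and $\dim V_i=|K_1^\circ|+\dots+|K_i^\circ|$. For an entry $m$ of $\sigma'$ with $I_m=K_i\cup\dots\cup K_h$, the conditions become $e_m\in V_h$ and $V_{i-1}\subseteq H_m$. By (R1), these are the conditions which define $Y_{\sigma'}$. Thus $Y_{\sigma'}$ is a locally trivial bundle over the same variety $\bar Y$, with fiber $\prod_i\Fl_{|K_i|-1}(\C)$. By induction $\bar Y$ is smooth and irreducible, and hence so is $Y_\sigma$. Finally,
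\[
\dim Y_\sigma-\dim Y_{\sigma'}=\sum_i(|K_i|-1)=n-\lambda_1=n(\lambda)-n((\lambda_2,\dots,\lambda_\ell)).
\]

(ii) We have $[\alpha_m,\beta_m]\subseteq I_m$ by definition, and equality holds by Lemma \ref{placements}(ii). Lemma \ref{geom_windows}(i) now shows that $\fn(Y_\sigma)$ is contained in the stated span. Conversely, let $b_j<a_m$ and $F_\bullet\in Y_\sigma$. If $k<a_m$, then $E_{j,m}(F_k)=0$. If $k\ge a_m$, then $E_{j,m}(F_k)\subseteq\C e_j\subseteq F_{k-1}$.

(iii) By (ii) and Lemma \ref{windows}(i), we have $Y_\sigma\subseteq\cB_{N_\sigma}$. By (i), $Y_\sigma=\cB_{N_\sigma,\tau}$ for some $\tau$. Lemma \ref{rank}, applied to the standard flag, gives $c_{t,k}(\sigma)\le c_{t,k}(\tau)$. Let $x\in S_n$ send each entry of $\tau$ to the entry of $\sigma$ in the same box. Then $\dot xB\in\cB_{N_\sigma,\tau}$, so $x$ is a placement of $\sigma$. Lemma \ref{placements}(iii) gives
\[
c_{t,k}(\tau)=k-d_t(x,k)\le k-d_t(\id,k)=c_{t,k}(\sigma).
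\]
Equality for all $t$ and $k$ means that $\tau=\sigma$.
\end{proof}

\subsection{Torus-stable components}
We next show that no other component is preserved by a maximal torus. The first step, valid for any $G$, reduces the question to the standard torus.

\begin{prop}\label{torus}
Let $N=\sum_{j\in J}\mathsf e_j$, and let $X$ be a component of $\cB_N$. If $X$ is stable under some maximal torus of $G$, then it is stable under $T$.
\end{prop}

\begin{proof}
Let $H$ be the stabilizer of $X$ in $G$. The connected center $S$ of $L_J$ fixes $N$, so it preserves every component of $\cB_N$. Choose a maximal torus $T'$ of $H$ containing $S$. By hypothesis $T'$ is maximal in $G$, and it lies in the centralizer $L_J$ of $S$.

The nilpotent subalgebra $\fm:=\fn(X)\cap\fl_J$ contains $N$ and is normalized by $T'$. Hence $\operatorname{Lie}(T')+\fm$ is solvable. It therefore lies in the unique Borel subalgebra of $\fl_J$ containing $N$, which is $\fb\cap\fl_J$. So $T'=hTh^{-1}$ for some $h\in U_J$.

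The subalgebra $\Ad(h^{-1})\fm$ is $T$-stable and contains $\Ad(h^{-1})N$, whose simple root components are the $\mathsf e_j$ with $j\in J$. It thus contains $\fu_J$, and so does $\fm$. This means that $U_J$ fixes $X$ pointwise. Consequently $T=h^{-1}T'h\subseteq H$.
\end{proof}

\begin{prop}\label{necessity}
Let $\sigma\in\SYT(\lambda)$. If $X=\cB_{N_\sigma,\sigma}$ is $T$-stable, then $\sigma$ is Richardson.
\end{prop}

\begin{proof}
Since $X$ contains the standard flag, $\alpha_i\le i\le\beta_i$ for all $i$. By Lemma \ref{geom_windows}(i),
\begin{equation}\label{eq_row}
\beta_i<\alpha_{i'}\quad\text{whenever $i<i'$ lie in the same row of $\sigma$.}
\end{equation}

Let $(j,m)\in P(X)$. Suppose first that $r(j)>r(m)$. Put $t:=r(m)$ and $A:=\{i<j\mid r(i)\le t\}$. Lemma \ref{rank} gives $\dim\pr_t(F_j)\le|A|$ on $X$. So the minor of $\zeta$ with rows $A\cup\{m\}$ and columns $A\cup\{j\}$ vanishes on $X$. This minor equals $\zeta_{m,j}$, a contradiction. Hence $r(j)\le r(m)$.

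If the row of $j$ had an entry $i$ with $j<i\le m$, then Lemma \ref{geom_windows}(ii) and \eqref{eq_row} would give $m\le\beta_j<\alpha_i\le i$, which is absurd. Therefore
\begin{equation}\label{eq_pairs}
r(j)<r(m),\text{ and $j$ is the largest entry less than $m$ in its row.}
\end{equation}
There are $\sum_m(r(m)-1)=n(\lambda)$ pairs satisfying \eqref{eq_pairs}, while $|P(X)|\ge\dim X=n(\lambda)$. So all of these pairs belong to $P(X)$.

Now suppose that the Richardson condition fails at $m$. Let $j$ be the largest entry less than $m$ in row $r(m)-1$. Then there is an entry $q$ with $j<q<m$ and $r(q)\ge r(m)$. Let $i$ be the largest entry $\le q$ in row $r(m)$; it exists because $\sigma$ is standard. Either $i=q$ or $(i,q)\in P(X)$, and in both cases $q\le\beta_i$. Since $(j,m)\in P(X)$ as well, we obtain
\[
q\le\beta_i<\alpha_m\le j,
\]
a contradiction.
\end{proof}

\subsection{The convexity condition}
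We now determine which permutation translates of $Y_\sigma$ are Richardson varieties.

\begin{prop}\label{convex}
Let $\sigma$ be a Richardson tableau of shape $\lambda$, and let $\pi\in S_n$. Then $\dot\pi Y_\sigma$ is a Richardson variety if and only if $\pi$ satisfies \textup{(C)}. In that case $\dot\pi Y_\sigma=R_{\pi x_-,\pi x_+}$.
\end{prop}

\begin{proof}
($\Rightarrow$) Suppose that $m$ is not terminal, that $I_j\subsetneq I_m$, and that $\pi(j)$ lies between $\pi(m)$ and $\pi(p(m))$. By Lemma \ref{placements}(ii), some placement $x$ puts $m$ in position $a_m$ and $p(m)$ in position $b_m$. It puts $j$ in a position $k$ strictly between them. Since $I_m\subseteq I_{p(m)}$, exchanging $m$ and $p(m)$ gives another placement $\tilde x$.

The words $\pi x$ and $\pi\tilde x$ agree outside the positions $a_m<k<b_m$. On these three positions, one is increasing and the other is decreasing. So all six arrangements of the three values lie in the Bruhat interval between them. If $\dot\pi Y_\sigma$ is a Richardson variety, then all six come from placements. Then $a_m,b_m\in I_j$, contrary to $I_j\subsetneq I_m$.

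($\Leftarrow$) By Lemma \ref{placements}(iv) and \eqref{envelope}, we have $\dot\pi Y_\sigma\subseteq R_{\pi x_-,\pi x_+}$. It therefore suffices to show that $\inv(\pi x)$ varies by at most $n(\lambda)$ as $x$ ranges over the placements.

The inversions of $\pi x$ correspond to the pairs of entries whose order in the word $x$ disagrees with their order under $\pi$. For two entries in the same row, this does not depend on $x$. Now consider pairs $(j,m)$ with $r(j)<r(m)$. The windows in a row are disjoint, so for at most $\sum_m(r(m)-1)=n(\lambda)$ of these pairs is $m$ placed inside $I_j$. We show that the remaining pairs contribute a constant.

Fix an entry $j$ and a tree $\mathcal T$. We claim that
\begin{equation}\label{eq_left}
|\{m\in\mathcal T\mid r(m)>r(j),\ \pi(m)>\pi(j),\ x^{-1}(m)<a_j\}|
\end{equation}
is independent of $x$. Let $\mathcal D:=\{m\in\mathcal T\mid a_m<a_j\le b_m\}$. An entry of $\mathcal T\setminus\mathcal D$ is placed to the left of $a_j$ either always or never. By Lemma \ref{placements}(i), the number of entries of $\mathcal T$ placed to the left of $a_j$ is constant. Hence so is the number of such entries in $\mathcal D$.

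For $m\in\mathcal D$, Lemma \ref{windows}(i) gives $I_j\subsetneq I_m$ and $r(m)>r(j)$. Apply (C) along the path from $m$ to the terminal entry $q$ of $\mathcal T$. We find that $\pi(m)$ and $\pi(q)$ lie on the same side of $\pi(j)$. So $\pi(m)>\pi(j)$ holds for all $m\in\mathcal D$ or for none, and \eqref{eq_left} is constant. The same argument applies to the entries $m$ with $\pi(m)<\pi(j)$ placed to the right of $b_j$, using $\mathcal D=\{m\in\mathcal T\mid a_m\le b_j<b_m\}$.
\end{proof}

\subsection{Main geometric results}\label{sec_main}
We can now assemble the pieces.

\begin{proof}[Proof of Theorem \ref{intro_intrinsic}]
All four statements are invariant under conjugation, so we may take $N=N_\sigma$.

Assume (i). Then $X=Y_\sigma$ by Proposition \ref{model}. This gives (iv), with $A_k=\langle e_m\mid b_m\le k\rangle$ and $D_k=\langle e_m\mid a_m\le k\rangle$. Let $\pi$ number the entries of $\sigma$ row by row from the top. If $m$ is not terminal and $I_j\subsetneq I_m$, then $r(j)<r(m)<r(p(m))$, so $\pi(j)<\pi(m)<\pi(p(m))$. Thus (C) holds, and Proposition \ref{convex} gives (iii).

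Clearly (iii) implies (ii). In (iv), we may replace $A_k$ by $A_1+\dots+A_k$ and $D_k$ by $D_k\cap\dots\cap D_n$. Any two chains of subspaces are spanned by subsets of a common basis, so (iv) implies (ii).

Finally, $N_\sigma$ is conjugate to $N_\lambda$ by a permutation matrix, which normalizes $T$. So (ii) implies that $X$ is $T$-stable, by Proposition \ref{torus}. Then (i) follows from Proposition \ref{necessity}.
\end{proof}

\begin{thm}\label{main}
Let $N$ be a nilpotent matrix of Jordan type $\lambda$, and let $\sigma\in\SYT(\lambda)$.
\begin{enumerate}
\item The component $\cB_{N,\sigma}$ is $T$-stable if and only if $\sigma$ is Richardson and some $\pi\in S_n$ satisfies \textup{(S)}. For every such $\pi$ we have $\cB_{N,\sigma}=\dot\pi Y_\sigma$.
\item For such $\sigma$ and $\pi$, the component is a Richardson variety if and only if $\pi$ satisfies \textup{(C)}. It is then equal to $R_{\pi x_-,\pi x_+}$.
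\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{model}(ii), condition (S) is equivalent to $\dot\pi Y_\sigma\subseteq\cB_N$.

Suppose that $X=\cB_{N,\sigma}$ is $T$-stable. Then $\sigma$ is Richardson by Theorem \ref{intro_intrinsic}, and $X=gY_\sigma$ for some $g$ by Proposition \ref{model}(iii). Both $T$ and $gTg^{-1}$ are maximal tori of the stabilizer of $X$, so they are conjugate in it. After multiplying $g$ on the left by an element of this stabilizer, we may assume that $g$ normalizes $T$. Hence $X=\dot\pi Y_\sigma$ for some $\pi$, and this $\pi$ satisfies (S).

Conversely, let $\sigma$ be Richardson and let $\pi$ satisfy (S). Then $\dot\pi Y_\sigma$ is an irreducible subvariety of $\cB_N$ of dimension $n(\lambda)$, so it equals $\cB_{N,\tau}$ for some $\tau$. By the previous paragraph, $\tau$ is Richardson and $\dot\pi Y_\sigma$ is a permutation translate of $Y_\tau$. Such a translation permutes the intervals $[\alpha_m,\beta_m]$. Thus $\sigma$ and $\tau$ have the same multiset of windows, and $\tau=\sigma$ by Lemma \ref{windows}(iv).

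This proves (i), and (ii) is Proposition \ref{convex}.
\end{proof}

Since Richardson varieties are $T$-stable, Theorem \ref{intro_main} follows. We also obtain a list of all the varieties which arise.

\begin{cor}
The Richardson varieties in $\Fl_n(\C)$ which are components of some Springer fiber are the $R_{\pi x_-,\pi x_+}$, where $\sigma$ is a Richardson tableau of size $n$ and $\pi$ satisfies \textup{(C)}. All of them are smooth.
\end{cor}

\begin{proof}
Apply Theorem \ref{main} and Proposition \ref{model}, noting that any $\pi$ satisfies (S) for $N=\dot\pi N_\sigma\dot\pi^{-1}$.
\end{proof}

\section{Totally nonnegative Springer fibers}\label{sec_tnn}

\noindent We now combine Theorems \ref{count} and \ref{main} to count cells. Two lemmas are needed, the first of which holds for any $G$.

\begin{lem}\label{reduce}
Let $N$ have type $(J,J')$. Then $N$ is conjugate to $N_{J,J'}$, and their Springer fibers have the same $T$-stable components.
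\end{lem}

\begin{proof}
The group $U_J$ centralizes $\fu_{J'}^-$, and $\exp\fu_{J'}^-$ centralizes $\fu_J$. So we may conjugate the two summands of $N$ separately to the sums of their components along the $\mathsf e_j$ and the $\mathsf f_j$. As $J\cap J'=\emptyset$, an element of $T$ then rescales all coefficients to $1$. In particular, the two Springer fibers have the same dimension.

If $X$ is $T$-stable, then $\fn(X)$ is a $T$-stable subalgebra. It contains $N$ if and only if it contains all $\mathsf e_j$ $(j\in J)$ and $\mathsf f_j$ $(j\in J')$, and the same is true with $N_{J,J'}$ in place of $N$. So the two fibers contain the same $T$-stable subvarieties. The claim follows by equidimensionality.
\end{proof}

\begin{lem}\label{jordan}
For a fence $Q$, the Jordan type of $N_Q$ is $(|C_1|,\dots,|C_\ell|)$.
\end{lem}

\begin{proof}
By induction, it suffices to remove the arrows between $C_1$ and its complement by a change of basis. Transposition reverses all arrows and changes neither the Jordan type nor the sets $C_t$. So we may assume that $C_1$ is $c_1\leftarrow\dots\leftarrow c_d$ with $c_1$ at its left end, and that $d\ge2$. Since $C_1$ is a longest path, any arrow on its left enters $c_1$, and any arrow on its right leaves $c_d$. Let
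\[
p_k\to\dots\to p_1\to c_1\qquad\text{and}\qquad c_d\to q_1\to\dots\to q_h
\]
be the maximal directed paths on these two sides, where $k,h\ge0$. The choice of $C_1$ gives $k\le d-2$ and $h\le d-1$.

First replace $e_{p_i}$ by $e_{p_i}-e_{c_{i+1}}$ for $1\le i\le k$. This deletes the arrow $p_1\to c_1$ and keeps all the others. Then replace $e_{c_{d-i}}$ by $e_{c_{d-i}}+e_{q_i}$ for $1\le i\le h$. This deletes the arrow $c_d\to q_1$ and keeps all the others.
\end{proof}

\begin{thm}\label{tnn_count}
Let $N$ be an $n\times n$ matrix of type $(J,J')$, and let $Q$ be the fence with $N_Q=N_{J,J'}$. Then \eqref{eq_count} is the number of components of $\cB_N$ which are Richardson varieties. If $1+N$ is totally nonnegative, it is also the number of cells of $\cB_N^{\ge0}$ of dimension $n(\lambda)$. For a Jordan matrix $N$, this number is positive and equals \eqref{eq_jordan}.
\end{thm}

\begin{proof}
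By Lemma \ref{reduce} we may assume that $N=N_Q$ when counting components. Let $N_0$ be the sum of the matrix units for the arrows inside the paths $C_t$. By Lemma \ref{jordan}, both $N$ and $N_0$ have Jordan type $\lambda$. If $X$ is $T$-stable and $N\in\fn(X)$, then $N_0\in\fn(X)$. So the $T$-stable components of $\cB_N$ are the $T$-stable components of $\cB_{N_0}$ which lie in $\cB_N$.

We have $N_0=\dot\pi_\sigma N_\sigma\dot\pi_\sigma^{-1}$ for every $\sigma\in\SYT(\lambda)$. By Theorem \ref{main}, the $T$-stable components of $\cB_{N_0}$ are the distinct varieties $\dot\pi_\sigma Y_\sigma$, with $\sigma$ Richardson of shape $\lambda$. Such a component lies in $\cB_N$ exactly when $\pi_\sigma$ satisfies (S) for $N$. It is a Richardson variety exactly when $\pi_\sigma$ satisfies (C). Theorem \ref{count} now gives the count, and Section \ref{sec_tp} gives the statement about cells.

For a Jordan matrix there are no arrows between different paths, so every $Z$ containing the last row is admissible. Grouping the sets $Z$ by their row sizes gives \eqref{eq_jordan}. The term with $z_t=\lambda_t-\lambda_{t+1}$ for all $t$ is positive.
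\end{proof}

\begin{eg}
For Jordan blocks of sizes $(1,2,1)$, we have $s(1)=2$ and $g_1=g_2=0$. Formula \eqref{eq_jordan} gives two top-dimensional cells, as found in \cite[Example 8.8]{KP}.

For sizes $(2,2,3,1,1)$, we have $(s(1),\dots,s(4))=(3,3,5,5)$ and $(g_1,\dots,g_4)=(z_3,0,1,0)$. The number of top-dimensional cells is
\[
\sum_{z_3=0}^1\binom{2}{z_3}(3+z_3)=11,
\]
compared with $21$ when the same blocks are sorted.
\end{eg}

\begin{eg}\label{eg_none}
Let $N=E_{1,2}+E_{3,2}+E_{5,4}+E_{5,6}$. The matrix $1+N$ is totally nonnegative, being the product of the four matrices $1+E_{i,j}$. The paths are $\{1,2\}$, $\{4,5\}$, $\{3\}$, $\{6\}$, so $\lambda=(2,2,1,1)$. A nonzero term of \eqref{eq_count} must have $z_1=z_3=0$ and $z_2\le1$. But then admissibility requires both boxes of row $2$. So no component of $\cB_N$ is a Richardson variety, and $\dim\cB_N^{\ge0}<7=\dim_\C\cB_N$.
\end{eg}

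\section{Smoothness in all types}\label{sec_smooth}

\noindent In this section $G$ is any connected complex reductive group. By Section \ref{sec_tp}, the following result contains Theorem \ref{intro_smooth}.

\begin{thm}\label{smooth}
Let $N\in\fg$ have type $(J,J')$. If $R_{v,w}$ is a component of $\cB_N$, then $R_{v,w}$ is smooth.
\end{thm}

As in \cite[Section 9]{KP}, we reduce to the two extreme fixed points. In place of a count of reflections, we bound the tangent spaces there with the Kirillov form. The idea is related to the classical fact that orbital varieties are Lagrangian \cite[Section 3.3]{CG}.

\begin{lem}\label{isotropic}
Let $N=N_{J,J'}$, and suppose that $R_{v,w}\subseteq\cB_N$. Then the tangent spaces of $R_{v,w}$ at $\dot vB$ and at $\dot wB$ have dimension at most $\dim\cB_N$.
\end{lem}

\begin{proof}
Fix a nondegenerate invariant symmetric form $\kappa$ on $\fg$, and set
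\[
\omega(\xi,\eta):=\kappa(N,[\xi,\eta])=\kappa([N,\xi],\eta).
\]
This is an alternating form with radical $\fg^N$. Put $\fb_v:=\Ad(\dot v)\fb$ and $\fu_v:=\Ad(\dot v)\fu$. Write the tangent space of $R_{v,w}$ at $\dot vB$ as $M/\fb_v$, where $\fb_v\subseteq M\subseteq\fg$. We claim that $M$ is isotropic for $\omega$.

On the variety $\{g\in G\mid g\dot vB\in R_{v,w}\}$, whose tangent space at $1$ is $M$, we have $\Ad(g^{-1})N\in\fu_v$. Differentiating gives $[N,M]\subseteq\fu_v$. Hence $\omega(M,\fb_v)=0$.

The orbit $B_-\dot vB/B$ is open in $X^v$, so $M\subseteq\fb_v+\fu^-$. That is, $M=\fb_v+(M\cap\fu^-)$. Now $[\fu^-,\fu^-]$ lies in the sum of the root spaces of height at most $-2$, while $N$ lies in those of height $\pm1$. Hence $\omega(\fu^-,\fu^-)=0$, which proves the claim.

By the claim and \eqref{steinberg},
\[
\dim M\le\tfrac12(\dim\fg+\dim\fg^N)=\dim\fb+\dim\cB_N.
\]
This is the bound at $\dot vB$. At $\dot wB$, argue in the same way with $X_w$ and $\fu$.
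\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
By Lemma \ref{reduce} we may assume that $N=N_{J,J'}$. Since $\dim R_{v,w}=\dim\cB_N$, Lemma \ref{isotropic} shows that $R_{v,w}$ is smooth at $\dot vB$ and $\dot wB$. In all types, the singular locus of a Richardson variety is given by
\[
\operatorname{sing}(R_{v,w})=(\operatorname{sing}(X^v)\cap X_w)\cup(X^v\cap\operatorname{sing}(X_w));
\]
see \cite[Corollary 2.10]{BC} and \cite{KWY}. The set $\operatorname{sing}(X_w)$ is a union of Schubert varieties. If it met $X^v$, it would contain $\dot vB$, and $R_{v,w}$ would be singular there. Likewise, if $\operatorname{sing}(X^v)$ met $X_w$, then $R_{v,w}$ would be singular at $\dot wB$. So the singular locus is empty.
\end{proof}

\section{Equivariant cohomology classes}\label{sec_classes}

\noindent We return to type $A$ and compute the class of every $T$-stable component. Let $\varepsilon_j$ be the weight of $T$ on $e_j$. Let $y_k$ be the equivariant first Chern class of the line bundle $F_k/F_{k-1}$, so that $y_k$ restricts to $\varepsilon_{x(k)}$ at $\dot xB$. We state the result for $Y_\sigma$. For $\dot\pi Y_\sigma$, replace each fixed point $x$ by $\pi x$ and each $\varepsilon_j$ by $\varepsilon_{\pi(j)}$.

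\begin{thm}\label{classes}
Let $\sigma$ be a Richardson tableau.
\begin{enumerate}
\item At a placement $x$, the tangent weights of $Y_\sigma$ are the $\varepsilon_{x(k')}-\varepsilon_{x(k)}$ with $k<k'$ and $k,k'\in I_{x(k)}\cap I_{x(k')}$. These pairs $(k,k')$ are exactly those for which exchanging the letters in positions $k$ and $k'$ gives another fixed point of $Y_\sigma$.
\item In $H_T^*(\Fl_n(\C))$ we have
\[
[Y_\sigma]=\frac{\displaystyle\prod_{m=1}^n\Big(\prod_{k<a_m}(\varepsilon_m-y_k)\prod_{k>b_m}(y_k-\varepsilon_m)\Big)}{\displaystyle\prod_{b_j<a_m}(\varepsilon_m-\varepsilon_j)}.
\]
Replacing each linear factor $\chi$ by $1-e^{-\chi}$ gives the class of the structure sheaf in equivariant $K$-theory.
\end{enumerate}
\end{thm}

\begin{proof}
(i) The second sentence is immediate from the definition of a placement. Lemma \ref{geom_windows}(ii), applied to $\dot x^{-1}Y_\sigma$, shows that no other weights occur. Conversely, take such a pair, and consider the $T$-stable curve joining the two fixed points. Along this curve, each subspace of the flag lies between the intersection and the sum of the corresponding subspaces at the two ends. So the curve lies in $Y_\sigma$, and its weight occurs.

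(ii) Restriction to the fixed points is injective in both theories, so we compare the two sides at each $\dot xB$. If $x$ is not a placement, then some $m$ has position $k\notin I_m$, and both sides vanish.

Let $x$ be a placement. Since $Y_\sigma$ is smooth, its class restricts to the product of the normal weights $\chi$, or of the factors $1-e^{-\chi}$ in $K$-theory. Suppose that $j$ is placed before $m$. By (i), $\varepsilon_m-\varepsilon_j$ is a normal weight if and only if
\[
x^{-1}(j)<a_m\qquad\text{or}\qquad x^{-1}(m)>b_j.
\]
The numerator contributes one factor $\varepsilon_m-\varepsilon_j$ for each of these inequalities that holds, and all of its factors arise in this way. By Lemma \ref{windows}(i), any two windows are nested or disjoint. So both inequalities hold exactly when $b_j<a_m$, and the denominator removes the repeated factors.
\end{proof}

\section{Comparison with earlier work}\label{sec_compare}

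\noindent We close by indicating how our constructions relate to those in the literature.

\subsection{Sorted Jordan matrices}
The implication (i) $\Rightarrow$ (iii) of Theorem \ref{intro_intrinsic}, and with it the $T$-stability and smoothness of $\cB_{N_\lambda,\sigma}$ for Richardson $\sigma$, are due to Karp and Precup \cite{KP}. They argue through reading words and evacuation slides. Our proofs use only their recursion for deleting the first row. The pairs \eqref{eq_pairs} also appear in their proof of smoothness.

Spink and Tewari \cite{ST25} build these components by push-pull operations and pattern maps, in a similar spirit to Proposition \ref{model}(i). They also show that certain permutation translates of them are again Richardson varieties; Proposition \ref{convex} determines all such translates. Translation does not change a homology class, so their rule gives the Schubert expansion of every variety in Theorem \ref{intro_main}.

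\subsection{Other special components}
For hook shapes, the description of components by inclusions in Theorem \ref{intro_intrinsic}(iv) goes back to Vargas \cite{Var} and Fung \cite{Fung}. Theorem \ref{intro_intrinsic} shows that the Richardson tableaux are exactly those for which such a description exists. For the components associated to $K$-orbits, which form a proper subfamily \cite[Section 11.3]{KP}, Graham and Zierau \cite{GZ} found an iterated bundle structure and computed equivariant classes by localization.

\subsection{Remaining questions}
When the sum \eqref{eq_count} vanishes, the top-dimensional cells of $\cB_N^{\ge0}$ do not come from components, and our results do not describe them.

\begin{prob}
Find the dimension and the top-dimensional cells of $\cB_N^{\ge0}$ when \eqref{eq_count} is zero.
\end{prob}

Outside type $A$, Proposition \ref{torus} and Theorem \ref{smooth} constrain the components in question, but do not list them.

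\begin{prob}
For $N$ of type $(J,J')$ in the other Lie types, classify the components of $\cB_N$ which are Richardson varieties.
\end{prob}

\end{document}
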